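\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ques}[Thm]{Question}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\twid}{\iota(\theta)}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cov}{\lessdot}

\title{Doubles and shellings of posets with special partial matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdallah, Hansson, and Hultman proved that the open intervals of a pircon are PL balls or spheres. We sharpen this theorem by constructing, for every pircon, a canonical zircon to which all its special partial matchings extend. For the Bruhat order on the twisted identities of any Coxeter system without odd flips, we strengthen the conclusion to dual CL-shellability. It is then shown that no such strengthening holds for all pircons: there is a zircon which is neither CL-shellable nor dual CL-shellable. These results answer the three closing questions of Abdallah, Hansson, and Hultman, and disprove a shellability claim of Rains and Vazirani.
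\end{abstract}

\maketitle

\section{Introduction}

A special partial matching (SPM) is an involution on a poset which imitates the action of a simple reflection on a Bruhat order. The notion is due to Abdallah and Hultman~\cite{AH}, and the SPMs without fixed points are Brenti's special matchings~\cite{Brenti}. Requiring all non-trivial principal order ideals to be finite and to carry SPMs, one obtains the \emph{pircons}. With special matchings in place of SPMs, one obtains Marietti's \emph{zircons}~\cite{Marietti}. By work of du Cloux~\cite{duCloux} and Reading~\cite{Reading}, open intervals in zircons are PL spheres.

The main theorem of Abdallah, Hansson, and Hultman~\cite[Theorem~6.4]{AHH} says that open intervals in pircons are PL balls or spheres. They applied it to two families of Bruhat orders: those on twisted identities with the NOF property, and those on the quasiparabolic $W$-sets of Rains and Vazirani~\cite{RV}. They also asked whether the theorem reflects stronger properties \cite[Questions~8.1--8.3]{AHH}. Is every pircon induced from a zircon? Are its intervals lexicographically shellable? Do induced pircons inherit EL-labellings from zircons? Later work on pircons has concerned Kazhdan--Lusztig theory and automorphisms \cite{CM,HU,Marietti2}, and to our knowledge the three questions have remained open.

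Our first main result, Theorem~\ref{th:double}, answers the first question affirmatively. Every pircon $P$ is induced from a canonical zircon, its \emph{double}, and all SPMs on principal order ideals of $P$ extend to special matchings in the double. The ball or sphere theorem follows from this and the zircon case.

Our second main result, Theorem~\ref{th:shell}, states that every interval in the Bruhat order on twisted identities is dual CL-shellable, for any Coxeter system and any involution with the NOF property. This strengthens \cite[Corollary~7.2]{AHH}, which was Hultman's conjecture from \cite{Hultman}, in its full generality. Shellability was known for the swap of the factors of $W\times W$, which gives the ordinary Bruhat order \cite{BW82}, and in type $A$ of odd rank, where Can, Cherniavsky, and Twelbeck~\cite{CCT} found an EL-labelling.

Finally, Theorem~\ref{th:counter} answers the other two questions negatively, already for zircons. The counterexample is an interval in a quasiparabolic $W$-set. Lexicographic shellability of such intervals is asserted in \cite[Theorem~6.4]{RV}. The proof was known to be flawed \cite{CCT}; it now turns out that the statement is false. We do not decide whether all pircon intervals admit shellings of a non-lexicographic kind.

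The shelling strategy is modelled on the line shellings of Bruggesser and Mani~\cite{BM} and rests on Dyer's reflection orders~\cite{Dyer93}. Coatoms are sorted by linear functionals that respect the symmetry of a twisted identity. Ties are broken inside reflection subgroups. When no functional can break them, the labelling of Bj\"orner and Wachs~\cite{BW82} turns out to apply.

Section~\ref{se:prel} collects background. The double is constructed in Section~\ref{se:double}. Sections~\ref{se:tools} and~\ref{se:twisted} study functionals, first on Bruhat intervals and then on twisted identities. The main results are proved in Section~\ref{se:main}, and the counterexample is built in Section~\ref{se:quasi}. Section~\ref{se:questions} lists some remaining problems.

\section{Preliminaries}\label{se:prel}

\subsection{Posets}

The cover relation is written $\cov$, and $P_{\le y}=\{x\in P\mid x\le y\}$. The order complex of the open interval $(x,y)$ in $P$ is $\Delta_P(x,y)$.

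Let $P$ be finite with maximum $\hat1$. An \emph{SPM} on $P$ is an involution $M$ such that $M(\hat1)\cov\hat1$, every $x$ equals, covers, or is covered by $M(x)$, and $M(x)<M(y)$ whenever $x\cov y\ne M(x)$. If $M$ is any involution for which $x$ and $M(x)$ are always comparable, we write
\[
x^\dn=\min\{x,M(x)\},\qquad x^\up=\max\{x,M(x)\}.
\]
We use the lifting property (cf.\ \cite[Lemma~5.2]{AHH}) in the following form.

\begin{Lemma}\label{le:lift}
Let $M$ be an involution on $P$ with $M(\hat1)\neq\hat1$, such that $x$ and $M(x)$ are always comparable.
\begin{itemize}
\item[(i)] $M$ is an SPM if and only if $x\mapsto x^\dn$ and $x\mapsto x^\up$ are order-preserving.
\item[(ii)] If $M$ is an SPM, $x\le y$, $M(y)<y$, and $x\not\le M(y)$, then $M$ restricts to an isomorphism $[x,y]\to[M(x),M(y)]$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) If $M$ is an SPM and $x\cov y$, then $M(x)=y$ or $M(x)<M(y)$. In both cases $x^\dn\le y^\dn$ and $x^\up\le y^\up$.

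Conversely, suppose both maps preserve order. If $x<y<M(x)$, then $y^\dn=x$, which is impossible. Thus $M$ moves elements along covers. Let $x\cov y\ne M(x)$. We cannot have both $M(x)>x$ and $M(y)<y$, since then $x<M(x)\le y$. In the other cases, $M(x)\le M(y)$ is one of the inequalities $x^\dn\le y^\dn$, $x^\up\le y^\up$, and $x^\dn\le y^\up$.

(ii) An element $v=v^\dn$ of $[x,y]$ would satisfy $x\le v\le M(y)$, so there is none. In particular, $M(x)<x$. For the same reason there is no element $v=v^\up$ in $[M(x),M(y)]$. Hence $\dn$ and $\up$ are mutually inverse maps between the two intervals, and both agree with $M$.
\end{proof}

Zircons have rank functions. Following \cite[Section~8]{AHH}, an induced subposet $P$ of a zircon $Z$ is an \emph{induced pircon} of $Z$ if two conditions hold. First, the rank function of $Z$ restricts to one of $P$. Second, for every non-minimal $w\in P$ there is a special matching $N$ on $Z_{\le w}$ such that one obtains an SPM on $P_{\le w}$ by sending $x$ to $N(x)$ if $N(x)\in P$, and to $x$ otherwise.

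\subsection{Shellability}

A \emph{dual CL-labelling} of a finite, bounded, graded poset gives integer labels to the steps of the maximal chains, read from the top. A label may depend on the preceding steps. The requirement is that, for every interval $[u,w]$ and every saturated chain from $\hat1$ to $w$, exactly one saturated continuation to $u$ has increasing labels, and that it lexicographically precedes the others. Reading from the bottom gives \emph{CL-labellings}, of which EL-labellings are special cases. The existence of either kind of labelling is inherited by intervals and implies shellability of the order complex \cite{BW82,BW83}.

\begin{Defn}
Let $Q$ be a finite poset with a maximum. Given an ordering $c_1,\dots,c_k$ of its coatoms, let $D_j$ consist of the coatoms of $Q_{\le c_j}$ that lie below some $c_i$ with $i<j$. The ordering is a \emph{recursive coatom ordering}, or \emph{RCO}, if for all $j$,
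\begin{itemize}
\item[(R1)] $Q_{\le c_j}$ has an RCO in which the elements of $D_j$ come first, and
\item[(R2)] if $u\le c_j$ and $u\le c_i$ for some $i<j$, then $u\le d$ for some $d\in D_j$.
\end{itemize}
A one-element poset has the empty RCO.
\end{Defn}

We do not require a minimum. By induction, an RCO of $Q$ restricts to an RCO of any non-empty order filter in $Q$. \emph{Recursive atom orderings} are defined dually.

\begin{Lemma}[{\cite[Theorem~3.2]{BW83}}]\label{le:BW}
A finite, bounded, graded poset is dual CL-shellable if and only if it has an RCO. It is CL-shellable if and only if it has a recursive atom ordering.
\end{Lemma}

\subsection{Coxeter groups}

We refer to \cite{BB} for the basic theory. Let $(W,S)$ be a Coxeter system with length function $\ell$. We take $S$ finite, which is no restriction when studying a Bruhat interval. For $X\subseteq W$, the Bruhat order on $X$ is $\Br(X)$. The geometric representation $V$ has the simple roots $\alpha_s$ as a basis, and $h\in V^*$ is given by $h(\alpha_s)=1$. The reflection in a root $\beta$ is $t_\beta$, and
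\[
N(x)=\{\beta>0\mid x^{-1}\beta<0\}=\{\beta>0\mid t_\beta x<x\}.
\]
The \emph{label} of a cover $x\cov y$ in $\Br(W)$ is the positive root $\beta$ with $x=t_\beta y$. Let $A(u,w)$ be the set of labels of the covers $c\cov w$ with $u\le c$.

For any $f\in V^*$ there is a reflection order on the positive roots along which $f/h$ weakly increases: break ties lexicographically by the coordinates of $\beta/h(\beta)$.

\begin{Lemma}[Dyer]\label{le:dyer}
Let $u<w$ in $\Br(W)$.
\begin{itemize}
\item[(i)] The span of the labels along a maximal chain of $[u,w]$ does not depend on the chain.
\item[(ii)] For any reflection order, exactly one maximal chain of $[u,w]$ has increasing labels when read from the top. Its first label is the least element of $A(u,w)$.
\end{itemize}
\end{Lemma}

For (ii), see \cite[Section~4]{Dyer93}. For intervals of length two, (i) follows from \cite[Lemma~3.1]{Dyer91}. In general, shellability lets one pass between any two maximal chains by changing one element at a time.

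\begin{Lemma}[Dyer \cite{Dyer90,Dyer91}]\label{le:subgroup}
Let $W'\subseteq W$ be generated by finitely many reflections. Put $\Phi'=\{\beta>0\mid t_\beta\in W'\}$ and $S'=\{t_\beta\mid N(t_\beta)\cap\Phi'=\{\beta\}\}$. Then $(W',S')$ is a Coxeter system of finite rank whose reflections are the $t_\beta$, $\beta\in\Phi'$. Every coset $W'w$ has a unique shortest element $m$. For $x\in W'$ and $\beta\in\Phi'$, we have $t_\beta x<x$ in the Bruhat order of $(W',S')$ if and only if $t_\beta xm<xm$ in $\Br(W)$.
\end{Lemma}

\section{Doubles}\label{se:double}

Write $x\ll y$ if $[x,y]$ contains a closed interval with exactly three elements. Clearly, $x'\le x\ll y\le y'$ implies $x'\ll y'$ and $x'<y'$.

\begin{Lemma}\label{le:three}
Let $M$ be an SPM and $x\le y$.
\begin{itemize}
\item[(i)] If $M$ fixes exactly one of $x$ and $y$, then $x^\dn\ll y^\up$.
\item[(ii)] Suppose $x\ll y$. If $M(x)\ne x$, then $x^\dn\ll y^\dn$. If $M(y)\ne y$, then $x^\up\ll y^\up$.
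\end{itemize}
\end{Lemma}

\begin{proof}
We only use that $\dn$ and $\up$ preserve order. This condition is self-dual, so it is enough to prove one half of each statement.

(i) Suppose $x$ is fixed. There are $p\cov q$ in $[x,y]$ such that $p$ is fixed and $q$ is not. Since $p\le q^\dn\ne p$, we have $q<M(q)\le y^\up$. Every $v\in[p,M(q)]$ satisfies $v^\dn\in\{p,q\}$. Hence $[p,M(q)]=\{p,q,M(q)\}$.

(ii) Suppose $M(x)\ne x$. If $[x,y]$ contains a fixed point $p$, then $x^\dn\ll p\le y^\dn$ by (i). Assume it does not, and let $[p,r]=\{p,q,r\}\subseteq[x,y]$. If $r<M(r)$, then $r\le y^\dn$ and we are done, so let $M(r)<r$. Then $M(p)<p$, since otherwise $M$ would be a fixed point free involution of $\{p,q,r\}$.

It remains to see that $[M(p),M(r)]\subseteq[x^\dn,y^\dn]$ has three elements. If $p\not\le M(r)$, apply Lemma~\ref{le:lift}(ii). Otherwise $M(r)=q$. Then every $v\in[M(p),q]$ satisfies $v^\up\in\{p,r\}$, so this interval is $\{M(p),p,q\}$.
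\end{proof}

\begin{Defn}
Let $P$ be a poset and $P^+=\{x^+\mid x\in P\}$ a disjoint copy. The \emph{double} $Z(P)$ is $P\cup P^+$, ordered as follows. Each of $x\le y$, $x\le y^+$, and $x^+\le y^+$ holds if and only if $x\le y$ in $P$, while $x^+\le y$ holds if and only if $x\ll y$.
\end{Defn}

This is a partial order by the observation preceding Lemma~\ref{le:three}. The way in which the next lemma removes fixed points has a precedent in the even double cover of a quasiparabolic $W$-set \cite[Section~3]{RV}.

\begin{Lemma}\label{le:extend}
Let $M$ be an SPM on $P_{\le w}$. For $x\le w$, let $N$ interchange $x$ and $x^+$ if $M(x)=x$, and otherwise put $N(x)=M(x)$ and $N(x^+)=M(x)^+$. Then $N$ restricts to a special matching on $Z(P)_{\le w}$.
\end{Lemma}

\begin{proof}
The map $N$ is a fixed point free involution of $\{x,x^+\mid x\le w\}$ which matches comparable elements. Let $U(\xi)$ and $L(\xi)$ be the larger and the smaller of $\xi$ and $N(\xi)$. We show that $U$ and $L$ preserve order. Suppose $\xi\le\eta$, where $\xi\in\{x,x^+\}$ and $\eta\in\{y,y^+\}$.

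The elements $U(\xi)$ and $U(\eta)$ are copies of $x^\up\le y^\up$. Thus $U(\xi)\le U(\eta)$ is clear unless $U(\xi)\in P^+$ and $U(\eta)\in P$. In that case $\eta=y$ and $M(y)\neq y$. Moreover, either $M(x)=x$, or $\xi=x^+$ and hence $x\ll y$. Lemma~\ref{le:three} gives $x^\up\ll y^\up$, as required.

Likewise, $L(\xi)\le L(\eta)$ is clear unless $L(\xi)\in P^+$ and $L(\eta)\in P$. Then $\xi=x^+$ and $M(x)\ne x$, and either $M(y)=y$ or $x\ll y$. Lemma~\ref{le:three} gives $x^\dn\ll y^\dn$.

Since $U(w)=w$, the ideal $Z(P)_{\le w}$ is preserved by $N$. Now apply Lemma~\ref{le:lift}(i).
\end{proof}

\section{Convex geometric tools}\label{se:tools}

From now on, an interval $[u,w]$ between elements of $W$ is taken in $\Br(W)$ unless otherwise stated. Define $\phi(x)=\sum_{\beta\in N(x)}\beta$. From $\phi(sx)=\alpha_s+s\phi(x)$ we get $\phi(xy)=\phi(x)+x\phi(y)$. In particular, if $\gamma$ is a positive root, then $t_\gamma$ negates $\phi(t_\gamma)$, so $\phi(t_\gamma)$ is a positive multiple of $\gamma$. Taking $\gamma=x^{-1}\beta$, we conclude that
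\begin{equation}\label{eq:phi}
\phi(y)-\phi(x)\text{ is a positive multiple of }\beta\text{ if $x\cov y$ has label }\beta.
\end{equation}

Fix $f\in V^*$. Call $[x,y]$ \emph{null} if $f$ vanishes on all its labels. In this case $fx=fy$ as functionals. By Lemma~\ref{le:dyer}(i), it suffices to check one maximal chain, so $[x,z]$ is null if $[x,y]$ and $[y,z]$ are.

\begin{Defn}
The functional $f$ \emph{supports} $[u,w]$ if $f\ge0$ on $A(u,w)$. A \emph{foot} of $[u,w]$ is an element $z\in[u,w]$ such that $[z,w]$ is null and $f>0$ on $A(u,z)$.
\end{Defn}

The next lemma is a version of the known fact that faces of Bruhat interval polytopes come from intervals \cite{BG,CDM,TW}. The cones generated by the sets $A(u,w)$ are studied in \cite{JS}. We prove what we need.

\begin{Lemma}\label{le:foot}
The following are equivalent: \textup{(a)} $f$ supports $[u,w]$; \textup{(b)} $[u,w]$ has a foot; \textup{(c)} the maximum of $f\phi$ on $[u,w]$ is attained at $w$.

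If these hold, the foot $z$ is unique, and for $y\in[u,w]$,
\[
z\le y\iff[y,w]\text{ is null}\iff f\phi(y)=f\phi(w).
\]
Moreover, whenever $y\in[u,w]$ and $[y,w]$ is null, $f$ supports $[u,w]$ if and only if it supports $[u,y]$.
\end{Lemma}

\begin{proof}
Choose a reflection order along which $f/h$ weakly increases, and apply Lemma~\ref{le:dyer}(ii). If (a) holds, $f$ is zero on the labels of the increasing chain down to some element $z$, and positive afterwards. The latter part is the increasing chain of $[u,z]$, so $z$ is a foot. Conversely, if $z$ is a foot, the increasing chains of $[z,w]$ and $[u,z]$ concatenate to that of $[u,w]$. This gives (a) and determines $z$.

If (a) holds, $f$ supports $[y,w]$ for every $y\in[u,w]$, so $f\ge0$ along the increasing chain of $[y,w]$. By \eqref{eq:phi}, $f\phi(y)\le f\phi(w)$, with equality precisely when $[y,w]$ is null. That (c) implies (a) is immediate from \eqref{eq:phi}.

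Finally, suppose $[y,w]$ is null. Then (c) for $[u,w]$ implies (c) for $[u,y]$, and a foot of $[u,y]$ is a foot of $[u,w]$. This proves the last assertion, and also that $z\le y$ when the foot $z$ exists.
\end{proof}

In the next lemma, $\dn$ and $\up$ refer to the involution $x\mapsto sx$ of $W$. They preserve the Bruhat order.

\begin{Lemma}\label{le:left}
Suppose $f$ supports $[u,w]$ with foot $z$, and $sw<w$ for some $s\in S$. Then $fs$ supports $[u^\dn,sw]$ with foot $z^\dn$. If $sz>z$, then $f(\alpha_s)=0$.
\end{Lemma}

\begin{proof}
Since $fs\phi(x)=f\phi(sx)-f(\alpha_s)$, we have to locate the maxima of $f\phi(sx)$ for $x\in[u^\dn,sw]$. Note that $x^\up\in[u,w]$. If $x^\up\ne sx$, then $u\le x\le sw$, so $\alpha_s\in A(u,w)$ and $f(\alpha_s)\ge0$. Hence, in all cases,
\[
f\phi(sx)\le f\phi(x^\up)\le f\phi(w),
\]
and $fs$ supports $[u^\dn,sw]$. Equality throughout forces $z\le x^\up$ and thus $z^\dn\le x$. It holds for $x=z^\dn$, because $z^\up\in[z,w]$. By Lemma~\ref{le:foot}, the foot is $z^\dn$. If $sz>z$, then $\alpha_s$ is a label of the null interval $[z,w]$.
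\end{proof}

Let $\theta$ be an involutive automorphism of $(W,S)$. It acts on $V$ by $\alpha_s\mapsto\alpha_{\theta(s)}$. For $x\in W$, put $x^*=\theta(x)^{-1}$ and $\sigma_x=x\theta\in GL(V)$. The map $x\mapsto x^*$ is an automorphism of $\Br(W)$.

\begin{Lemma}\label{le:star}
If $f$ supports $[u,w]$ with foot $z$, then $-f\sigma_w$ supports $[u^*,w^*]$ with foot $z^*$.
\end{Lemma}

\begin{proof}
If $x\cov y$ has label $\beta$, then $x^*=y^*t_{\theta\beta}$, so $x^*\cov y^*$ has label $-\sigma_y^{-1}\beta$. If $y\in[z,w]$, then $f\sigma_w=f\sigma_y$, so $-f\sigma_w$ takes the value $f(\beta)$ on the new label. Hence $z^*$ is a foot.
\end{proof}

\section{Twisted identities}\label{se:twisted}

The group $W$ acts on itself by $g\cdot x=gx\theta(g)^{-1}$, and $\sigma_{g\cdot x}=g\sigma_xg^{-1}$. The set of \emph{twisted identities} is the orbit $\twid=W\cdot e$. The involution $\theta$ has the \emph{NOF} (no odd flip) \emph{property} if no $s\theta(s)$, $s\in S$, has odd order greater than one. The following description is well known and does not need this property.

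\begin{Lemma}\label{le:iota}
An element $x\in W$ lies in $\twid$ if and only if $x=x^*$ and no reflection $t$ satisfies both $t\cdot x=x$ and $tx<x$. In this case $\sigma_x$ negates no root, and $\ell(s\cdot x)=\ell(x)-2$ for every $s\in S$ with $sx<x$.
\end{Lemma}

\begin{proof}
We have $x=x^*$ precisely when $\sigma_x^2=1$. Then $t_\beta\cdot x=x$ means $\sigma_x\beta=\pm\beta$, and for $\beta>0$, $t_\beta x<x$ means $\sigma_x\beta<0$. So the condition says that $\sigma_x^2=1$ and $\sigma_x$ negates no root. It holds for $e$ and is invariant under the action. If it holds and $sx<x$, then $\sigma_x\alpha_s$ is negative and different from $-\alpha_s$. Thus $sx\alpha_{\theta(s)}=s\sigma_x\alpha_s<0$, and $\ell(s\cdot x)=\ell(x)-2$. By induction, $x\in\twid$.
\end{proof}

\emph{For the rest of this section, $\theta$ has the NOF property.} We use two known consequences. First, $\Br(\twid)$ is graded with rank function $\ell/2$ \cite[Theorem~4.6]{Hultman}. Second, if $w\in\twid$ and $sw<w$, then $x\mapsto s\cdot x$ is an SPM on $\Br(\twid)_{\le w}$ \cite[proof of Theorem~7.1]{AHH}.

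\subsection{Odd functionals}

Say that $f\in V^*$ is \emph{odd at} $w\in\twid$ if $f\sigma_w=-f$. An example is $h_w=h-h\sigma_w$, which is positive on $N(w)$. Since $\sigma_w$ is conjugate to $\theta$, the dimension of the space of odd functionals is the number of two-element orbits of $\theta$ on $S$.

\begin{Lemma}\label{le:face}
Let $u\le w$ in $\twid$. If $f$ is odd at $w$ and supports $[u,w]$, then the foot $z$ lies in $\twid$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{le:star}, $z=z^*$. We induct on $\ell(w)$, the case $w=e$ being trivial. Choose $s\in S$ with $sw<w$, and write $\bar s=\theta(s)$. Applying Lemmas~\ref{le:left}, \ref{le:star}, and \ref{le:left} in turn, we find that
\begin{itemize}
\item $fs$ supports $[u^\dn,sw]$ with foot $z^\dn$,
\item $-fs\sigma_{sw}=f$ supports $[u^{\dn*},w\bar s]$ with foot $z^{\dn*}$, and
\item $fs$ supports $[u',s\cdot w]$ with foot $z'$, where $u'=u^{\dn*\dn}$ and $z'=z^{\dn*\dn}$.
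\end{itemize}
By Lemma~\ref{le:iota}, $u'=\min\{u,s\cdot u\}\in\twid$. Since $fs$ is odd at $s\cdot w$, induction gives $z'\in\twid$. We are done if $z'$ equals $z$ or $s\cdot z$.

The only other possibility is that $sz<z$ and $z'=z\bar s<sz\bar s$. Then the last application of Lemma~\ref{le:left} shows that $f(\alpha_s)=0$. Furthermore, $z'=z'^*=sz$, and so $s\cdot z'=z'$. Lemma~\ref{le:lift}(i), applied to the SPM $x\mapsto s\cdot x$ and the relation $u'\le z'$, yields $u\le z'$. Thus $\alpha_s\in A(u,z)$, contradicting that $z$ is a foot.
\end{proof}

Suppose $c\cov w$ in $\Br(\twid)$. Then $[c,w]$ has length two, so $A(c,w)$ consists of two roots. They are permuted by $-\sigma_w$ (see the proof of Lemma~\ref{le:star}), and by Lemma~\ref{le:iota} they are interchanged. Hence a functional $f$ which is odd at $w$ takes the same value on both; denote it by $f(c,w)$. If $f(c,w)=0$, then both $f$ and $-f$ support $[c,w]$. In that case $[c,w]$ is null by Lemma~\ref{le:foot}, so $f\sigma_c=f\sigma_w$ and $f$ is odd at $c$.

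\begin{Lemma}\label{le:detect}
Let $u\le w$ in $\twid$, and let $f$ be odd at $w$. Then $f$ supports $[u,w]$ if and only if $f(c,w)\ge0$ whenever $u\le c\cov w$ in $\Br(\twid)$.
\end{Lemma}

\begin{proof}
Necessity is clear. Suppose $f$ does not support $[u,w]$, and let $\kappa>0$ be the least number such that $g=f+\kappa h_w$ does. Then $g$ vanishes on an element of $A(u,w)$, so its foot $z$ is not $w$. By Lemma~\ref{le:face}, there is an element $c$ with $z\le c\cov w$ in $\Br(\twid)$. Now $g(c,w)=0$, whence $f(c,w)<0$.
\end{proof}

\subsection{Reflection subgroups}

Let $W^\theta$ be the fixed subgroup of $\theta$. If $K\subseteq S$ generates a finite group, $w_K$ denotes its longest element.

\begin{Lemma}\label{le:fixed}
Let $k\in W^\theta$. Every $\theta$-fixed root in $N(k)$ has the form $k'\alpha_s$ with $k'\in W^\theta$ and $\theta(s)=s$. If $N(k)$ has no $\theta$-fixed root, then $k$ is a product of elements $w_K$, where the $K$ are two-element orbits of $\theta$.
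\end{Lemma}

\begin{proof}
We use Steinberg's factorisation~\cite{Steinberg}. The descent set of an element of $W^\theta$ is $\theta$-stable. By induction, $k=w_{K_1}\cdots w_{K_p}$, where the $K_i$ are orbits of $\theta$ and the lengths add up. Thus $N(k)$ is the union of the sets $w_{K_1}\cdots w_{K_{i-1}}N(w_{K_i})$. If $|K_i|=1$, the $i$th set is a single $\theta$-fixed root. If $|K_i|=2$, it has no $\theta$-fixed root, because $\theta$ reverses the natural order of the positive roots of a dihedral group, and here their number is even.
\end{proof}

By a \emph{filter under} $w\in\twid$ we mean a non-empty order filter $Q$ in $\Br(\twid)_{\le w}$. Put $\tilde Q=\bigcup_{u\in Q}[u,w]$, so that $Q=\tilde Q\cap\twid$. Call $Q$ \emph{generating} if the reflections in the labels of the covers in $\tilde Q$ generate $W$.

\begin{Lemma}\label{le:reduce}
Every filter $Q$ under $w$ is isomorphic to a generating filter for some Coxeter system and some involution with the NOF property.
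\end{Lemma}

\begin{proof}
Let $W'$ be generated by the reflections in the labels of $\tilde Q$, or equivalently by the elements $xw^{-1}$, $x\in\tilde Q$. Let $\Phi'$, $S'$, and $m\in W'w$ be as in Lemma~\ref{le:subgroup}. Conjugation by $\sigma_w$ sends $wx^{-1}$ to $x^*w^{-1}$, and $\tilde Q^*=\tilde Q$. Hence $\sigma_w$ normalises $W'$, and so does $\sigma_m\in W'\sigma_w$. It follows that $(W'w)^*=W'w$, so $m=m^*$. Since $N(m)\cap\Phi'=\emptyset$, the map $\sigma_m=\theta m^{-1}$ permutes $\Phi'$. Therefore conjugation by $\sigma_m$, that is,
\[
\theta'(x)=m\theta(x)m^{-1},
\]
is an involutive automorphism of $(W',S')$.

For $g,x\in W'$, we have $(xm)^*=\theta'(x)^{-1}m$ and $g\cdot(xm)=gx\theta'(g)^{-1}m$. By Lemmas~\ref{le:subgroup} and~\ref{le:iota}, $xm\in\twid$ implies $x\in\iota(\theta')$. In particular, $w\in W'\cdot m$, so $m\in\twid$. Consequently,
\[
\iota(\theta')m=W'\cdot m=\twid\cap W'm.
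\]
By Lemma~\ref{le:subgroup}, $x\mapsto xm$ is order-preserving from the Bruhat order of $(W',S')$ to $\Br(W)$, and its inverse preserves order along the covers in $\tilde Q$. Thus $\tilde Qm^{-1}$ is an order filter of the interval $[e,wm^{-1}]$ of $(W',S')$. It is isomorphic to $\tilde Q$, with the same reflections along the covers. So $Qm^{-1}$ is a generating filter for $\theta'$, isomorphic to $Q$.

It remains to verify the NOF property. Suppose $\theta'$ interchanges distinct $t_\beta,t_\gamma\in S'$ whose product has odd order, where $\beta,\gamma\in\Phi'$. The longest element $r$ of $\langle t_\beta,t_\gamma\rangle$ is a reflection which commutes with $\sigma_m$ and sends $\beta$ to $-\gamma$. Hence $r\sigma_m$ negates both $\beta$ and $\gamma$. On the other hand, write $\sigma_m=g\theta g^{-1}$ with $g\in W$. Then $k=g^{-1}rg$ is a reflection in $W^\theta$, and its positive root is a $\theta$-fixed element of $N(k)$. By Lemma~\ref{le:fixed}, $r\sigma_m$ is conjugate under $W$ to $s\theta$ for some $s\in S$. This is a contradiction, since $s\theta$ makes only one positive root negative.
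\end{proof}

\subsection{A single flip}

When the odd functionals are all proportional, they cannot separate coatoms. In that situation we label chains by deleted letters, as in \cite{BW82}.

\begin{Lemma}\label{le:single}
If $\theta$ has at most one two-element orbit on $S$, then every filter under every $w\in\twid$ has an RCO.
\end{Lemma}

\begin{proof}
By Lemma~\ref{le:BW}, it is enough to give a dual CL-labelling of $\Br(\twid)_{\le w}$. Covers and chains in this proof are in $\Br(\twid)$ unless otherwise stated.

Write $w=(s_1\cdots s_n)\cdot e$ with $n=\ell(w)/2$, and put $M(x)=s_1\cdot x$. If $c\cov w$, then $c=M(w)$ or, by Lemma~\ref{le:lift}(ii), $M(c)\cov M(w)$. By induction, $c$ is obtained by deleting a letter from $s_1\cdots s_n$. The letter is unique: if deleting $s_i$ and deleting $s_j$ gave the same element, deleting both would give $w$, contradicting $\ell(w)=2n$. Iterating, we label the steps of any saturated chain down from $w$ by the positions of the deleted letters. It suffices to prove, for all $u\le w$ and all such expressions for $w$, that the lexicographically first chain from $w$ to $u$ is increasing and that no other chain is.

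The first assertion follows by induction on $n$. If $u\le M(w)$, the first chain begins with the label $1$ and continues as the first chain from $M(w)$ to $u$. Otherwise, Lemma~\ref{le:lift}(ii) identifies the chains from $w$ to $u$ with those from $M(w)$ to $M(u)$, and corresponding steps delete the same letters.

For the second assertion, call $g\in W$ \emph{tight} if $\ell(g\cdot e)=2\ell(g)$. Equivalently, there is no positive root $\gamma$ with $g\gamma<0$ and $g\theta\gamma<0$. The subwords occurring along a chain form a saturated chain of tight elements in $\Br(W)$. Suppose two different increasing chains lead to $u$, with final subwords $g$ and $g'$. In $\Br(W)$, there is at most one increasing chain from $s_1\cdots s_n$ to a given element \cite[Lemma~2.7.2]{BB}. Hence $k=g^{-1}g'$ is a non-trivial element of $W^\theta$.

Tight elements keep $\theta$-fixed positive roots positive. If $\gamma\in N(k)$ were $\theta$-fixed, $g'$ would send the $\theta$-fixed positive root $-k^{-1}\gamma$ to $-g\gamma<0$. So Lemma~\ref{le:fixed} gives $g'=gw_K$, where $K$ is the two-element orbit. Let $\ell(w_K)=2p$, and let $\nu(x)$ count the roots in $N(w_K)$ that $x$ makes negative. Tight elements have $\nu\le p$, whereas $\nu(g)+\nu(g')=2p$. Thus $\nu(g)=\nu(g')=p$.

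Note that $s_n\in K$, since $s_n\cdot e\neq e$. If the chain ending in $g$ deleted $s_n$, it would do so in its last step. Then $gs_n$ would be tight with $\nu(gs_n)=p+1$, which is impossible. The same applies to $g'$. Hence both subwords end in $s_n$, and both $g\alpha_{s_n}$ and $g'\alpha_{s_n}$ are negative. But $\ell(w_K)$ is even, so $w_K\alpha_{s_n}=-\alpha_{s_n}$. This is a contradiction.
\end{proof}

\section{Main results}\label{se:main}

We begin with the result that holds for all pircons. Its last part contains the ball or sphere theorem of \cite{AHH}, of which only the earlier zircon case is used in the proof.

\begin{Thm}\label{th:double}
Let $P$ be a pircon and $Z=Z(P)$ its double.
\begin{itemize}
\item[(i)] $Z$ is a zircon, and $P$ is an induced pircon of $Z$.
\item[(ii)] Every SPM on every $P_{\le w}$ is induced from a special matching on $Z_{\le w}$.
\item[(iii)] For $x<y$ in $P$, the complex $\Delta_P(x,y)$ is a full-dimensional PL ball in the PL sphere $\Delta_Z(x,y)$ if $x\ll y$, and is the whole sphere otherwise.
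\end{itemize}
\end{Thm}

\begin{proof}
Part (ii) is Lemma~\ref{le:extend}. The minimal elements of $Z$ are those of $P$. By Lemma~\ref{le:lift}(i), interchanging $x$ and $x^+$ for all $x\le w$ gives a special matching on $Z_{\le w^+}$. Hence $Z$ is a zircon. For $x,y,v\in P$,
\begin{equation}\label{eq:between}
x<v^+<y\iff x\le v\ll y.
\end{equation}
In particular, covers in $P$ are covers in $Z$. The rank function therefore restricts, and (i) follows.

For (iii), let $\Delta=\Delta_P(x,y)$, and let $\Sigma=\Delta_Z(x,y)$ have dimension $d$. By \eqref{eq:between}, $\Delta=\Sigma$ unless $x\ll y$. Assume $x\ll y$. The complex $\Delta$ is pure of dimension $d$, and the links of its non-empty faces are joins of order complexes of shorter intervals. By induction on $d$, it is a PL $d$-manifold. By \eqref{eq:between}, the remaining vertices of $\Sigma$ induce a cone $\Gamma$ with apex $x^+$.

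We finish using standard facts from \cite[Chapter~3]{RS}. The derived neighbourhoods of the complementary induced subcomplexes $\Gamma$ and $\Delta$ are regular neighbourhoods, and each is the closure of the complement of the other. That of $\Gamma$ is a PL $d$-ball, since $\Gamma$ is collapsible. By Newman's theorem, so is that of $\Delta$. Finally, a regular neighbourhood of a $d$-dimensional submanifold of $\Sigma$ is obtained by attaching a collar, so it is PL homeomorphic to the submanifold.
\end{proof}

\begin{Thm}\label{th:shell}
Let $(W,S)$ be any Coxeter system and $\theta$ an involutive automorphism with the NOF property. Then every closed interval in $\Br(\twid)$ is dual CL-shellable. In particular, the order complex of every open interval is a shellable ball or sphere.
\end{Thm}

\begin{proof}
By Lemma~\ref{le:BW}, it suffices to show that every filter $Q$ under every $w\in\twid$ has an RCO. We induct on $|Q|$, simultaneously for all $(W,S)$ and $\theta$. By Lemma~\ref{le:reduce}, we may assume that $Q$ is generating. By Lemma~\ref{le:single}, we may then assume that $\theta$ has at least two orbits of size two. Thus some functional is odd at $w$ and is not a multiple of $h_w$.

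For $y\in Q$ and $f$ odd at $y$, define
\[
Q(y,f)=\{x\in Q_{\le y}\mid[x,y]\text{ is null for }f\}.
\]
This is a filter under $y$, and its coatoms are the coatoms $c$ of $Q_{\le y}$ with $f(c,y)=0$. If $Q(y,f)=Q$, then $y=w$ and $f$ vanishes on all labels of $\tilde Q$. As $Q$ is generating, $f$ is then $W$-invariant, hence zero. In every other case, $Q(y,f)$ has an RCO by induction. The theorem therefore follows from the case $y=w$ of the next claim.

\begin{Claim}
Let $y\in Q$, and let $f$ be odd at $y$. If $y=w$, assume that $f$ is not a multiple of $h_w$. Given an RCO of $Q(y,f)$, there is an RCO of $Q_{\le y}$ which begins with the coatoms $c$ with $f(c,y)<0$ and continues with those of $Q(y,f)$ in the given order.
\end{Claim}

We prove the claim by induction on $\ell(y)$. For each real $\kappa$, fix an RCO of $Q(y,f-\kappa h_y)$, using the given one for $\kappa=0$. A coatom $c$ of $Q_{\le y}$ belongs to exactly one of these filters, namely the one with $\kappa$ equal to
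\[
\kappa(c)=f(c,y)/h_y(c,y).
\]
Order the coatoms by increasing $\kappa(c)$, and break ties using the fixed RCOs. This ordering begins as prescribed. We must verify (R1) and (R2).

Fix a coatom $c$, and put $g=f-\kappa(c)h_y$ and $R=Q(y,g)$. The coatoms preceding $c$ are those $c'$ with $g(c',y)<0$, together with those that precede $c$ in $R$. The functional $g$ is odd at $c$, and $Q(c,g)=R_{\le c}$. Let $D_0$ consist of the coatoms of $R_{\le c}$ that lie below a coatom preceding $c$ in $R$. By (R1) for $R$, the poset $Q(c,g)$ has an RCO beginning with $D_0$. By the claim for $c$ and $g$, the poset $Q_{\le c}$ has an RCO beginning with
\[
D=\{d\in Q\mid d\cov c,\ g(d,c)<0\}\cup D_0.
\]
Both (R1) and (R2) follow once we know that, for every $u\in Q_{\le c}$,
\begin{equation}\label{eq:goal}
u\le c'\text{ for some $c'$ preceding }c\iff u\le d\text{ for some }d\in D.
\end{equation}

By Lemma~\ref{le:foot}, $g$ supports either both or neither of $[u,y]$ and $[u,c]$. If it supports neither, both sides of \eqref{eq:goal} hold by Lemma~\ref{le:detect}.

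Suppose it supports both. If $u\le d\in D$, then $d\in D_0$, so the left side holds. Conversely, let $u\le c'$, where $c'$ precedes $c$. Then $g(c',y)=0$, so $c'\in R$. Let $z$ be the foot of $[u,y]$ for $g$. By Lemma~\ref{le:foot}, $z\le c$ and $z\le c'$. By Lemma~\ref{le:face}, $z$ is a twisted identity, so $z\in R$. Now (R2) for $R$ provides $d\in D_0$ with $u\le z\le d$. This proves \eqref{eq:goal} and the claim.
\end{proof}

\section{Quasiparabolic \texorpdfstring{$W$}{W}-sets}\label{se:quasi}

In this section, we show that Theorem~\ref{th:shell} extends neither to all zircons nor to the second family of pircons treated in \cite{AHH}.

Let $X$ be a $W$-set with a function $\hgt:X\to\Z$ such that $|\hgt(sx)-\hgt(x)|\le1$ for all $s\in S$. It is \emph{quasiparabolic} \cite{RV} if, for all $x\in X$, $s\in S$, and reflections $t$,
\begin{itemize}
\item[(Q1)] $\hgt(tx)=\hgt(x)$ implies $tx=x$, and
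\item[(Q2)] $\hgt(tx)>\hgt(x)$ and $\hgt(stx)<\hgt(sx)$ imply $tx=sx$.
\end{itemize}
Suppose $X$ is transitive and $\hgt$ attains the minimum $0$ at $x_0$. An expression $y=s_1\cdots s_kx_0$ is \emph{reduced} if $k=\hgt(y)$. If $X$ is quasiparabolic, its Bruhat order $\Br(X)$ is graded by $\hgt$, and the elements below $y$ are those obtained by deleting letters from any one reduced expression for $y$ \cite[Theorem~5.15]{RV}. If $sy<y$, then $x\mapsto sx$ is an SPM on $\Br(X)_{\le y}$ \cite[proof of Theorem~7.7]{AHH}.

Moreover, $x\le y$ implies $sx\le\max\{y,sy\}$ \cite[Lemma~5.7]{RV}. So the elements that have a common upper bound with a given element form a non-empty $W$-stable set. It follows that every finite subset of $\Br(X)$ has an upper bound.

\subsection{Seeds}

A \emph{seed} consists of finite sets $K$ and $S$, a function $\hgt:K\to\Z_{\ge0}$ with a unique zero $x_0$, and, for each $s\in S$, an involution $y\mapsto sy$ of a subset $K_s\subseteq K$. We require that these involutions change $\hgt$ by exactly one, and that every $y\ne x_0$ is lowered by one of them.

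Let $W$ be the universal Coxeter group on $S$, whose only relations are $s^2=e$. Let $X$ consist of $K$ and all formal expressions $s_1\cdots s_jy$ with $j\ge1$, $s_i\ne s_{i+1}$, and $y\in K-K_{s_j}$. Such an expression has height $j+\hgt(y)$. A generator $s$ acts on $K_s$ as given. On any other element, it removes the initial letter if that letter is $s$, and prepends $s$ otherwise. This makes $X$ a transitive $W$-set.

The \emph{deletion set} of a reduced expression is the set of elements of $X$ obtained by deleting one letter from it.

\begin{Lemma}\label{le:seed}
Suppose that, for each $y\in K$, all reduced expressions for $y$ have the same deletion set. Then $X$ is quasiparabolic and $\Br(X)$ is a zircon.
\end{Lemma}

\begin{proof}
A reduced expression for $s_1\cdots s_jy\in X-K$ consists of $s_1\cdots s_j$ followed by one for $y$. Hence every $y\in X$ has a well-defined deletion set $D(y)$, whose elements have smaller height than $y$. Furthermore,
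\begin{equation}\label{eq:deletion}
x\in D(y)\text{ and }x\ne sy\ \Longrightarrow\ sx\in D(sy).
\end{equation}
Indeed, if $s$ raises $y$, prepend $s$ to a reduced expression for $y$. If $s$ lowers $y$, use a reduced expression for $y$ that begins with $s$.

It follows that the collection of unordered pairs $\{x,y\}$ with $x\in D(y)$ is $W$-stable. It contains all pairs $\{x,sx\}$, hence all pairs $\{x,tx\}$ with $t$ a reflection. Thus (Q1) is vacuous, and (Q2) follows from \eqref{eq:deletion}. No generator has a fixed point, so the SPMs $x\mapsto sx$ are special matchings.
\end{proof}

\subsection{An obstruction among coatoms}

Put $E=\{1,2,3\}$. For $A\subseteq\Z_7$, define a partition $\pi_A$ of $E$ as follows. If $|A|\ge6$, its blocks are singletons. If $|A|\le4$, it has one block. If $|A|=5$, then $\Z_7-A=\{a,a+i\}$ for unique $a\in\Z_7$ and $i\in E$, and the blocks are $\{i\}$ and $E-\{i\}$. Note that $\pi_A$ refines $\pi_{A'}$ when $A'\subseteq A$.

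Let $K_1$ consist of the pairs $(A,Y)$, where $Y$ is a union of blocks of $\pi_A$. The height of $(A,Y)$ is $|A|$ plus the number of blocks in $Y$. We make $K_1$ a seed with ten generators. For $a\in\Z_7$, the generator $p_a$ is defined on the pairs $(A,\emptyset)$, where it adds $a$ to $A$ or removes it. For $i\in E$, the generator $q_i$ is defined everywhere, and adds to $Y$ or removes from it the block of $\pi_A$ containing $i$.

A reduced expression for $(A,Y)$ lists one $q_i$ for each block in $Y$, in any order, and then the $p_a$ with $a\in A$, in any order. The $q_i$ commute on $K_1$. If $i$ and $j$ share a block of $\pi_A$, then $q_i$ and $q_j$ agree on all pairs $(A',Y')$ with $A'\subseteq A$. Hence the hypothesis of Lemma~\ref{le:seed} holds. We also see that $(A',Y')\le(A,Y)$ if and only if $A'\subseteq A$ and every block of $\pi_{A'}$ in $Y'$ meets $Y$. In particular, $K_1$ is the Bruhat interval from $x_0$ to $(\Z_7,E)$.

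\begin{Lemma}\label{le:coatoms}
The poset $K_1$ has no RCO.
\end{Lemma}

\begin{proof}
The poset has rank $10$, and its coatoms are $c_a=(\Z_7-\{a\},E)$ and $d_i=(\Z_7,E-\{i\})$. Let $E=\{i,j,k\}$ and $v=(\Z_7-\{a,a+i\},E)$, an element of rank $7$. The coatoms above $v$ are $c_a$, $c_{a+i}$, $d_j$, and $d_k$. If $(A,Y)>v$, then $|A|\ge6$ and $Y$ meets $\{j,k\}$. So no such element is below both $c_a$ and $c_{a+i}$, or below both $d_j$ and $d_k$. By (R2), the first two of these four coatoms in an RCO can be neither $\{c_a,c_{a+i}\}$ nor $\{d_j,d_k\}$.

Suppose there is an RCO, in which $d_i,d_j,d_k$ appear in this order. At least four of the $c_a$ lie on the same side of $d_j$; let $B\subseteq\Z_7$ be their index set. Since $|B|\ge4$, the set $B$ meets each of its translates. If these coatoms precede $d_j$, choose $\{a,a+i\}\subseteq B$. Then $c_a$ and $c_{a+i}$ precede $d_j$ and $d_k$. If they follow $d_j$, choose $\{a,a+k\}\subseteq B$. Then $d_i$ and $d_j$ precede $c_a$ and $c_{a+k}$. Both situations have just been excluded.
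\end{proof}

\subsection{An obstruction among atoms}

Let $U$ be the universal Coxeter group on $\{a,b,c\}$. Let $I$ be the order ideal in $\Br(U)$ consisting of all elements of length at most two, together with $abc$, $bac$, $acb$, $aca$, and $cac$. Form a poset $K_2$ by adding to $I$ an element $\omega$ which covers $ba$, $ac$, and $cb$. The permutations
\[
(ab\ \ ba)(abc\ \ bac)(acb\ \ \omega),\qquad(bc\ \ cb)(abc\ \ acb)(bac\ \ \omega),\qquad(aca\ \ cac)
\]
generate a group $G$ of eight automorphisms of $K_2$, all of which fix $ac$.

We make $K_2$ a seed, with rank as height and with $24$ generators $s_\gamma$, where $s\in\{a,b,c\}$ and $\gamma\in G$. They are defined by $s_\gamma\gamma(y)=\gamma(sy)$ whenever $y,sy\in I$. Attaching the subscript $\gamma$ to all letters of a word and applying the result to $x_0=e$ gives a map $\psi_\gamma:U\to X$. It agrees with $\gamma$ on $I$. By the construction of $X$, it is injective and sends length to height.

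We claim that every reduced expression for $y\in K_2$ has as its deletion set the elements covered by $y$ in $K_2$, together with $e$ if $y\in\{aca,cac\}$. Suppose the first letter is $s_\gamma$, so that $y=\gamma(y')$ with $y'\in I$. By induction on the height, we may replace the rest of the expression by the one in which all subscripts are $\gamma$, without changing the deletion set. That set is then the image under $\gamma$ of the deletion set of $y'$ in $U$, and the claim follows.

Thus Lemma~\ref{le:seed} applies. By the subword description of the order, $\psi_\gamma$ is an isomorphism from $\Br(U)$ onto an order ideal in $\Br(X)$.

\begin{Lemma}\label{le:atoms}
If $w\ge\psi_\gamma(acbac)$ for all $\gamma\in G$, then the interval $[ac,w]$ in $\Br(X)$ has no recursive atom ordering.
\end{Lemma}

\begin{proof}
The interval $[ac,acbac]$ in $\Br(U)$ is the face lattice of a pentagon. In cyclic order, its vertices are $aca$, $acb$, $abc$, $bac$, $cac$, and its edges are $acba$, $acbc$, $abac$, $cbac$, $acac$. Regard $abc$, $bac$, $\omega$, $acb$ as the corners of a square, in cyclic order. The group $G$ acts on the square by symmetries, transitively on the corners. Hence, for every corner $p$ with neighbours $p'$ and $p''$, and either way of writing $\{z,z'\}=\{aca,cac\}$, one of the intervals $[ac,\psi_\gamma(acbac)]$ is a pentagon with vertices
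\[
z,\ p',\ p,\ p'',\ z'.
\]

Suppose there is a recursive atom ordering. By the dual of (R2), every vertex of such a pentagon, except the earliest, is preceded by one of its neighbours. Consequently, every initial segment of the ordering meets the pentagon in an arc.

Let the corners appear in the order $p_1,p_2,p_3,p_4$, and let $z$ precede $z'$. Take $p=p_4$. The initial segment ending with $p_3$ contains $p'$ and $p''$ but not $p$, so it contains $z$. Thus $z$ precedes $p_3$ and $p_4$. Now take $p=p_1$, and choose its neighbour $p'$ in $\{p_3,p_4\}$. In the resulting pentagon, neither $z$ nor $p_1$ is preceded by a neighbour. This is a contradiction.
\end{proof}

\begin{Thm}\label{th:counter}
There is a finite, bounded zircon which is neither CL-shellable nor dual CL-shellable. It can be chosen to be a Bruhat interval in a transitive quasiparabolic $W$-set which is bounded from below.
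\end{Thm}

\begin{proof}
Form one seed from $K_1$ and $K_2$ by identifying their elements of height zero and keeping their generators distinct. Reduced expressions for elements of $K_i$ use only the generators of $K_i$. Therefore Lemma~\ref{le:seed} applies, and the arguments of the last two subsections are valid in the resulting $W$-set $X$. Choose an upper bound $w$ of $K_1$ and the eight elements $\psi_\gamma(acbac)$. The zircon $[x_0,w]$ contains the intervals $K_1$ and $[ac,w]$. The result follows from Lemmas~\ref{le:BW}, \ref{le:coatoms}, and~\ref{le:atoms}.
\end{proof}

In particular, neither this zircon nor its dual has an EL-labelling. Since a zircon is an induced pircon of itself, \cite[Questions~8.2 and~8.3]{AHH} both have negative answers.

\section{Open questions}\label{se:questions}

The obstructions in Section~\ref{se:quasi} concern orderings of atoms and coatoms. They do not exclude other shellings.

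\begin{Ques}
Is the order complex of every open interval in every pircon shellable?
\end{Ques}

The group in Theorem~\ref{th:counter} is infinite, and the construction relies on the absence of braid relations.

\begin{Ques}
Are Bruhat intervals in quasiparabolic $W$-sets dual CL-shellable when $W$ is finite?
\end{Ques}

The twisted involutions, that is, the elements $x=x^*$, form a zircon. For ordinary involutions, Incitti conjectured EL-shellability in all Coxeter groups; see \cite{Wachs}. If $\theta$ is trivial and $w$ is a reflection, the functionals with $f\sigma_w=-f$ are all proportional, and we have no substitute for Lemma~\ref{le:single} in this situation.

\begin{Ques}
Does Theorem~\ref{th:shell} hold for twisted involutions?
\end{Ques}

\end{document}
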